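\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{fact}
\declaretheorem[numberlike=theorem,style=remark]{remark}

\newcommand{\tO}{\tilde{O}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Partition}{\textsc{Partition}}
\newcommand{\Repair}{\textsc{Repair}}

\title{Augmenting Edge Connectivity by Proposing and Trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cen, Li, and Panigrahi (SODA '22) that edge connectivity augmentation, with or without degree constraints, and edge splitting off reduce to poly-logarithmically many undirected max-flows. Our algorithm repeats one operation: propose new edges, and keep as much of the proposal as possible. It builds no extreme sets tree, no augmentation chains, and no cactus.
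\end{abstract}

\section{Introduction}

An instance of \emph{edge connectivity augmentation} is an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges and nonnegative integer weights, together with an integer $\tau>0$. We must add integer-weighted edges of least total weight so that every cut has value at least $\tau$. Watanabe and Nakamura~\cite{WN87} solved the unweighted problem in polynomial time, Frank~\cite{Frank92} gave a strongly polynomial algorithm, and Bencz\'ur and Karger~\cite{BK00} reached $\tO(n^2)$ time. Cen, Li, and Panigrahi~\cite{CLP22a} then reduced the problem to max-flow. Let $F(m,n)$ be the time taken by an arbitrary max-flow algorithm on undirected graphs with $m$ edges and $n$ vertices.

\begin{theorem}[\cite{CLP22a}]\label{thm:augment}
Edge connectivity augmentation has a Monte Carlo algorithm with running time $\tO(m)+\polylog(n)\cdot F(m,n)$.
\end{theorem}

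A companion problem, going back to Lov\'asz~\cite{Lovasz79}, is \emph{edge splitting off}. Here a vertex $s$ has even degree. We must pair up its edges, unit by unit, and replace each pair $us,sv$ by $uv$, without changing the minimum value of a cut that separates two of the other vertices.

\begin{theorem}[\cite{CLP22a}]\label{thm:split}
Edge splitting off has a Monte Carlo algorithm with running time $\tO(m)+\polylog(n)\cdot F(m,n)$.
\end{theorem}

Both results follow from one on \emph{degree-constrained} augmentation (DECA). In this version each vertex $v$ has an integer budget $\beta(v)\ge0$ that bounds its weighted degree in the new edges. The algorithm must find an optimal solution or report that there is no solution.

\begin{theorem}[\cite{CLP22a}]\label{thm:main}
DECA has a Monte Carlo algorithm with running time $\tO(m)+\polylog(n)\cdot F(m,n)$.
\end{theorem}

This paper gives a simpler proof of these theorems, for arbitrary integer weights.

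The original proof has two halves. The first computes the tree of all extreme sets. It uses a recursion on cut thresholds~\cite{LP21}, which are built from isolating cuts~\cite{LP20,AKT21}, and it perturbs the weights to keep the recursion balanced. The second half implements the augmentation chains of~\cite{BK00} with lazy data structures, and obtains the last unit of connectivity from the min-cut cactus~\cite{NGM97,KP09}. A later paper~\cite{CLP22b} achieves $\tO(m)$ time for polynomially bounded weights by replacing the first half with a more involved tree packing algorithm; it keeps the second half. The extension to Steiner connectivity by Cen, He, Li, and Panigrahi~\cite{CHLP23} replaces the cactus by random matchings, but still needs a tree of sets, the chains, and the lazy data structures.

Our proof needs neither half. It cites only two classical subroutines, for global min-cut and for making a flow acyclic. In particular, it assumes neither Lov\'asz's splitting theorem nor a formula for the optimum. We do not recover the $\tO(m)$ bound of~\cite{CLP22b}, and we do not compute the extreme sets.

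\paragraph{Conventions.}
The notation $\tO$ hides $\polylog(n)$ factors, and \emph{whp} means with probability $1-n^{-a}$ for an arbitrarily large constant $a$. Logarithms are binary. We assume that $m\ge n\ge2$ (otherwise read $m+n$ for $m$), that arithmetic takes unit time, and that the max-flow algorithm returns an integral flow for integral capacities. As is usual, we take $F$ to grow polynomially: $F(km,kn)\le\poly(k)\,F(m,n)$. Concretely, we make $O(\log^7 n)$ max-flow calls on undirected graphs with $O(m+n\log n)$ edges and $O(n\log n)$ vertices. Their capacities exceed the input numbers by at most a $\poly(n)$ factor.

\subsection{Our Techniques}

Like Cai and Sun~\cite{CS89} and Frank~\cite{Frank92}, we attach the graph to an external vertex $s$ and then split off $s$. A \emph{state} is a pair $(G,b)$, where $b(v)\ge0$ is the weight of the edge $vs$. A \emph{cut} is a nonempty proper subset $X$ of $V$. Let $\delta_G(X)$ be the weight of the edges of $G$ leaving $X$, let $b(X)=\sum_{v\in X}b(v)$, and put
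\[
f(X)=\delta_G(X)+b(X).
\]
The state is \emph{safe} if $f(X)\ge\tau$ for all cuts $X$. A cut with $f(X)=\tau$ is \emph{tight}.

A \emph{splitting} $x$ is a list of edges on $V$ with weights $x(e)\ge0$ whose degrees satisfy $d_x\le b$. Parallel edges and loops are allowed, and a loop counts twice in the degree. \emph{Applying} $x$ produces the state $(G+x,\,b-d_x)$, in which the cut $X$ has value
\begin{equation}\label{eq:fx}
f_x(X)=f(X)-2x[X].
\end{equation}
Here $x[X]$ is the weight of the edges \emph{inside} $X$, that is, with both ends in $X$. We call $x$ safe if the new state is safe. By~\eqref{eq:fx}, a safe splitting stays safe if we lower its weights, and a tight cut stays tight when a safe splitting is applied.

Our one operation, \emph{trimming}, extracts a largest safe part from an arbitrary splitting.

\begin{restatable}{theorem}{Trim}\label{thm:trim}
Let $(G,b)$ be a state and let $c$ be a splitting with $k$ edges, called the proposal. Suppose that $\tau$ and all weights are integers, except that loops of $c$ may have half-integral weights. There is an algorithm that whp either correctly reports that $(G,b)$ is unsafe, or returns a safe splitting $x\le c$, with $2x$ integral, such that
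\begin{enumerate}[label=(\roman*),nosep]
\item $x$ has maximum total weight among all safe splittings $x'\le c$, and
\item every edge $e$ with $x(e)<c(e)$ is inside a cut $X$ with $f_x(X)=\tau$.
\end{enumerate}
It takes $\tO(m+k)$ time plus $O(\log^6 n)$ max-flows on undirected graphs with $O(m+k)$ edges and $O(n+k)$ vertices.
\end{restatable}

To trim, we start from $x=c$ and repair the violated cuts. If all violated cuts within a region contain one vertex, two max-flows repair them all optimally, however deeply they are nested. So we maintain a set of terminals that meets every violated cut, and repair a region one terminal at a time. The regions come from overlaying minimum cuts between \emph{sparse} random sets of terminals. At sampling rate $p$, about $(\log n)/p$ such cuts leave few terminals in each region. However, each of them splits a given extreme set with $O(\log n)$ terminals with probability only $O(p^2\log^2 n)$. For $p=1/\polylog(n)$, such a set is therefore likely to lie in one region and be repaired. The cuts that remain violated have many terminals, so we can discard half of the terminals and repeat.

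\begin{restatable}{theorem}{Reduce}\label{thm:reduce}
DECA can be solved whp in $\tO(m)$ time plus $O(\log n)$ calls to trimming, each on a graph with $O(m+n\log n)$ edges and a proposal with $O(n\log n)$ edges.
\end{restatable}

We use three kinds of proposals, none of which looks at the edges of $G$. Loops determine the optimal degrees. Edges between arbitrary blocks of vertices split off all but $O(n\log n)$ units. Random pairs split off the rest. Theorems~\ref{thm:trim} and~\ref{thm:reduce} together give Theorem~\ref{thm:main}.

Several ideas here are borrowed. Splitting off too much, undoing part of it, and halving the number of tight sets is the strategy of Nagamochi and Ibaraki~\cite{NI97} (see also~\cite{NNI00}); our second phase is a version of their argument. Random pairs were used for splitting off by Lau and Yung~\cite{LY13}. Random matchings were used in~\cite{CHLP23} for the last unit of connectivity, where a matching is accepted or rejected as a whole. That paper also handles a chain of nested sets by max-flow, after computing the tree that contains the chain. Sampling terminals, overlaying minimum cuts, and running flows in disjoint regions at once all come from isolating cuts~\cite{LP20,AKT21}, which capture sets with a single terminal. Lemmas~\ref{lem:extreme} and~\ref{lem:uncross} are standard uncrossing facts~\cite{Lovasz79,Frank92,NGM97,BGJS99}, which we reprove. To our knowledge, the new parts are the trimming algorithm, with its sparse partition, and the use of its optimality to analyze random proposals.

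\paragraph{Roadmap.}
Section~\ref{sec:trim} proves Theorem~\ref{thm:trim}. Section~\ref{sec:augment} proves Theorem~\ref{thm:reduce} and then deduces Theorems~\ref{thm:augment} and~\ref{thm:split}.

\section{Algorithm for Trimming}\label{sec:trim}

This section proves the following theorem.
\Trim*

These are the two subroutines that we cite. A flow in an undirected graph is a signed value on each edge, relative to a fixed orientation.

\begin{fact}[Karger~\cite{Karger00}]\label{fact:mincut}
A global minimum cut of a weighted undirected graph can be found whp in $\tO(m)$ time.
\end{fact}

\begin{fact}[Sleator and Tarjan~\cite{ST83}]\label{fact:acyclic}
Given an integral flow $g$, one can find in $O(m\log n)$ time an integral acyclic flow of the same value that lies between $0$ and $g$ on every edge.
\end{fact}

In this section $\delta$ is the cut function of $G+c$, and all minimum cuts refer to this graph. A cut $X$ is \emph{extreme} if $\delta(Y)>\delta(X)$ for all nonempty $Y\subsetneq X$. Extreme sets appear only in the analysis. A set $S$ \emph{splits} $X$ if $X\cap S$ and $X\setminus S$ are both nonempty. A \emph{minimum $(A,B)$-cut} minimizes $\delta(S)$ subject to $A\subseteq S\subseteq V\setminus B$, where $S=\emptyset$ and $S=V$ are permitted.

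The algorithm starts from $x=c$ and only lowers $x$, so $f_x$ never decreases. A cut $X$ is \emph{deficient} if currently $f_x(X)<\tau$.

\begin{lemma}\label{lem:extreme}
The extreme sets have the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Any two are disjoint or nested. Hence there are at most $2n$ of them.
\item For any cut $U$, an inclusion-minimal minimizer of $f_x$ over the nonempty subsets of $U$ is extreme. Hence every deficient cut contains a deficient extreme set.
\item A minimum $(A,B)$-cut splits an extreme set $X$ only if $X$ meets both $A$ and $B$. A global minimum cut splits no extreme set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If extreme sets $X,Y$ are neither disjoint nor nested, then $\delta(X\setminus Y)+\delta(Y\setminus X)>\delta(X)+\delta(Y)$. This contradicts posimodularity of $\delta$.

(b) The difference $f_x(X)-\delta(X)=(b-d_c)(X)+2(c-x)[X]$ is nondecreasing in $X$. So for $Y\subsetneq X$, the inequality $f_x(Y)>f_x(X)$ implies $\delta(Y)>\delta(X)$.

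(c) Let a minimum $(A,B)$-cut $S$ split $X$. By submodularity,
\[
\delta(S\cup X)\le\delta(S)+\delta(X)-\delta(S\cap X)<\delta(S),
\]
so $X$ must meet $B$. The same argument for $V\setminus S$ shows that $X$ meets $A$. Finally, a global minimum cut is a minimum $(\{u\},\{v\})$-cut for every $u$ in it and $v$ outside it, and we can choose one of $u,v$ outside $X$.
\end{proof}

\subsection{Description of the Algorithm}

Fix a large constant $C$, and put
\[
\ell=\lceil C\log n\rceil,\qquad p=\frac{1}{4\ell^3},\qquad L=4\ell^4 .
\]
Compute a global minimum cut $S_0$ by Fact~\ref{fact:mincut}; we assume from now on that it is correct. The algorithm has two subroutines and a main loop.

\paragraph{Partitioning.}
$\Partition(R)$ takes a set $R\subseteq V$ of \emph{terminals}. For $i=1,\dots,L$, put each terminal in $A_i$ with probability $p$, in $B_i$ with probability $p$, and in neither otherwise. These choices are independent over all terminals and all $i$. Compute a minimum $(A_i,B_i)$-cut $S_i$. Two vertices belong to the same \emph{part} if none of $S_0,S_1,\dots,S_L$ separates them. The only role of $S_0$ is to ensure that no part is all of $V$. A part is \emph{light} if it has fewer than $L$ terminals.

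\begin{lemma}\label{lem:partition}
Any fixed extreme set with at most $\ell$ terminals is contained in a light part with probability at least $1/2$.
\end{lemma}

\paragraph{Repairing.}
$\Repair(U,v)$ takes a cut $U$ and a vertex $v\in U$. It uses an undirected network $H(x)$, built from $G$ as follows.
\begin{itemize}[nosep]
\item Add a sink $s$, and join each $u\in V$ to $s$ with capacity $b(u)-d_c(u)$.
\item For each proposed edge $e$, add a vertex $z_e$. Join it to each end of $e$ with capacity $c(e)$, and to $s$ with capacity $2(c(e)-x(e))$. For a loop, the first two edges merge into one of capacity $2c(e)$.
\item Contract $V\setminus U$ into $s$. Add a source, and join it to $v$ with capacity $\tau$.
\end{itemize}
Compute a maximum flow $g$ in $H(x)$, and let $\mu$ be its value. If $\mu=\tau$, do nothing. Otherwise compute a maximum flow $g_0$ in $H(0)$. If its value is below $\tau$, halt and report that the state is unsafe. Otherwise apply Fact~\ref{fact:acyclic} to $g_0-g$ to get an acyclic flow $h$. Let $h_e$ be the amount that $h$ sends from $z_e$ to $s$, and update
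\[
x(e)\leftarrow\max\{0,\ x(e)-h_e/2\}\qquad\text{for every proposed edge }e.
\]
By induction, $2x$ and all capacities remain integral.

\begin{lemma}\label{lem:repair}
Suppose that every deficient subset of $U$ contains $v$. Then $\Repair(U,v)$ either correctly reports that the state is unsafe, or lowers $x$ so that no subset of $U$ is deficient. If $x$ changes, there is an extreme set $X\subseteq U$, the \emph{witness}, such that $X$ was deficient, $f_x(X)=\tau$ holds afterwards, and all lowered edges are inside $X$.
\end{lemma}

\paragraph{The main loop.}
Start with $x=c$ and $R=V$. Perform $\ell$ rounds of the following two steps, and return $x$.
\begin{enumerate}
\item Repeat $\ell$ times: run $\Partition(R)$, and process each light part $W$. If $W$ has terminals $v_1,\dots,v_r$, processing it means calling $\Repair(U_j,v_j)$ for $j=1,\dots,r$, where
\[
U_j=(W\setminus R)\cup\{v_1,\dots,v_j\}.
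\]
\item Delete each terminal from $R$ independently with probability $1/2$.
\end{enumerate}

\begin{lemma}\label{lem:safe}
Whp every call to $\Repair$ satisfies the hypothesis of Lemma~\ref{lem:repair}, and the returned splitting, if any, is safe.
\end{lemma}

\begin{lemma}\label{lem:optimal}
When the event of Lemma~\ref{lem:safe} occurs, the returned splitting satisfies (i) and (ii).
\end{lemma}

\subsection{Correctness of the Algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $X$ be the extreme set. By Lemma~\ref{lem:extreme}(c), $S_0$ does not split $X$, and $S_i$ splits $X$ only if one terminal of $X$ is in $A_i$ and another is in $B_i$. So $X$ fails to lie in one part with probability at most $L\ell^2p^2=1/4$.

For any part, let $I\subseteq\{1,\dots,L\}$ index the sets $S_i$ that contain it. Its terminals avoid $B_i$ for all $i\in I$, and avoid $A_i$ for all $i\notin I$. For a fixed $I$, each terminal has this property independently with probability $(1-p)^L\le e^{-\ell}$. Take a union bound over all $I$ and all sets of $L$ terminals. The probability that some part is not light is at most $2^Ln^Le^{-\ell L}\le1/4$.
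\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Fix $X$ with $v\in X\subseteq U$, and consider the source--sink cuts of $H(x)$ whose source side meets $U$ in $X$. When $z_e$ is put on its cheaper side, its edges contribute $0$, $c(e)$, or $2(c(e)-x(e))$, according to whether $e$ has zero, one, or two ends in $X$. So the cheapest such cut has capacity
\[
\delta(X)+(b-d_c)(X)+2(c-x)[X]=f_x(X).
\]
The maximum flow in $H(x)$ therefore has value
\begin{equation}\label{eq:flow}
\min\Bigl\{\tau,\ \min_{v\in X\subseteq U}f_x(X)\Bigr\}.
\end{equation}
If $\mu=\tau$, it follows from the hypothesis that no subset of $U$ is deficient. If $g_0$ has value below $\tau$, then~\eqref{eq:flow} with $x=0$ shows that the state is unsafe.

In the remaining case, $h$ is an acyclic flow of value $\tau-\mu>0$, so it is a sum of simple paths from the source to $s$. Thus $h_e\ge0$ and $\sum_e h_e\le\tau-\mu$. The flow $g+h$ has value $\tau$. It lies between $g$ and $g_0$ on every edge, so it is feasible in $H(0)$. On the edge $z_es$, its absolute value is also at most the old capacity plus $h_e$. Hence $g+h$ is feasible in $H(x)$ after the update. By~\eqref{eq:flow} and the hypothesis, no subset of $U$ is now deficient.

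Let $X$ be an inclusion-minimal minimizer of the old $f_x$ over the nonempty subsets of $U$. It is extreme by Lemma~\ref{lem:extreme}(b). It was deficient, so it contains $v$ and had value $\mu$. The update raised its value by at least $\tau-\mu$, while lowering $x$ by at most $(\tau-\mu)/2$ in total. By~\eqref{eq:fx}, all of this decrease took place inside $X$, and the new value of $X$ is exactly $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
We maintain the invariant that \emph{every deficient cut contains a terminal}. It holds for $R=V$, and Step~1 preserves it because no cut becomes deficient.

Suppose it holds at the start of a round, and consider a light part $W$. The set $U_0=W\setminus R$ has no deficient subset. If $U_{j-1}$ has none, then every deficient subset of $U_j$ contains $v_j$. So Lemma~\ref{lem:repair} applies, and after the call $U_j$ has none. Thus processing $W$ leaves it with no deficient subset.

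By Lemma~\ref{lem:partition}, each extreme set with at most $\ell$ terminals is still deficient after Step~1 with probability at most $2^{-\ell}$. Each extreme set with more than $\ell$ terminals loses all of them in Step~2 with probability at most $2^{-\ell}$. So, except with probability $2n2^{-\ell}$, every deficient extreme set has a terminal at the end of the round. By Lemma~\ref{lem:extreme}(b), the invariant then holds again.

After $\ell$ rounds, $R$ is empty except with probability $n2^{-\ell}$. The invariant then says that no cut is deficient. The total failure probability is at most $(2\ell+1)n2^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:optimal}]
Let $X_1,\dots,X_q$ be the inclusion-maximal witnesses over the whole run. They are disjoint by Lemma~\ref{lem:extreme}(a), and every edge with $x(e)<c(e)$ is inside one of them. After the call with witness $X_i$, no subset of $X_i$ is deficient. So no later witness is contained in $X_i$, and by maximality all later witnesses are disjoint from $X_i$. Hence $f_x(X_i)=\tau$ at the end, which proves (ii).

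Now let $x'\le c$ be safe. Since $f_{x'}(X_i)\ge\tau=f_x(X_i)$, we have $x'[X_i]\le x[X_i]$ for each $i$. An edge inside none of the $X_i$ has $x'(e)\le c(e)=x(e)$. Summing these inequalities proves (i).
\end{proof}

\subsection{Running Time Analysis of the Algorithm}

Each call to $\Partition$ takes $L$ max-flows and $\tO(m+k)$ further time. We perform the $j$th repairs of all light parts together. In the network for $U$, omit $z_e$ if $e$ has no end in $U$, since it is then adjacent only to $s$. Each edge of $G+c$ now appears in at most two of the networks. The repairs do not interact, since each changes only edges inside its own part. Identifying all sources, and all sinks, gives one network with $O(m+k)$ edges and $O(n+k)$ vertices. A maximum flow in it restricts to a maximum flow in each piece.

Thus all repairs for one partition take at most $2L$ max-flows and $\tO(m+k)$ further time. There are $\ell^2$ partitions, for a total of at most $3L\ell^2=O(\log^6 n)$ max-flows. This proves Theorem~\ref{thm:trim}.

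\section{Augmentation by Trimming}\label{sec:augment}

We now turn to the reduction.
\Reduce*

The case $\tau=1$ is solved directly. Suppose $G$ has components $C_1,\dots,C_r$ with $r\ge2$. A solution has weight at least $r-1$, and requires $\beta(V)\ge2(r-1)$ and $\beta(C_i)\ge1$ for all $i$. If these conditions hold, sort the components by nonincreasing budget, and join each $C_{i+1}$ to $C_1\cup\dots\cup C_i$ by a unit edge between vertices with unused budget. This never gets stuck. Indeed, the unused budget $\beta(C_1\cup\dots\cup C_i)-2(i-1)$ is at least $2$ if $\beta(C_i)\ge2$, and otherwise it equals $\beta(V)-(r-i)-2(i-1)\ge r-i$.

From now on $\tau\ge2$. Call a cut \emph{dangerous} if $f(X)\le\tau+1$.

\begin{lemma}\label{lem:uncross}
The following hold in every safe state, even with fractional weights.
\begin{enumerate}[label=(\alph*),nosep]
\item Every cut $X$ satisfies $b(X)\le b(V\setminus X)+f(X)-\tau$.
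\item If neither of the cuts $X,Y$ contains the other, then $2b(X\cap Y)\le f(X)+f(Y)-2\tau$.
\item If $b(u)\ge1$, the union of all dangerous cuts containing $u$ is the union of at most two of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $b(X)-b(V\setminus X)=f(X)-f(V\setminus X)$. For (b), posimodularity of $\delta_G$ gives $f(X)+f(Y)\ge f(X\setminus Y)+f(Y\setminus X)+2b(X\cap Y)$.

For (c), take a minimal subfamily with the same union, and suppose it has three distinct members $X,Y,Z$. Label each vertex by its membership vector in $\{0,1\}^3$, and give $s$ the label $000$. The classes $V_{100},V_{010},V_{001}$ are nonempty by minimality, and $u\in V_{111}$. We claim that
\[
3(\tau+1)\ge f(X)+f(Y)+f(Z)\ge f(V_{100})+f(V_{010})+f(V_{001})+f(V_{111})+2b(u)\ge4\tau+2,
\]
which contradicts $\tau\ge2$. For the middle inequality, an edge is counted in $f(X)+f(Y)+f(Z)$ once for each coordinate in which the labels of its ends differ. The four labels on the right are pairwise at distance two, so no edge is counted more often by those four terms. The edge $us$ is counted three times on the left and once by the four terms.
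\end{proof}

\subsection{Description of the Algorithm}

We analyze the algorithm as if trimming never erred. Replacing each erroneous answer by a correct one leaves the execution unchanged whp.

\paragraph{Phase 1: Loops.}
In the state $(G,\beta)$, propose a loop of weight $\beta(v)/2$ at every vertex $v$, and trim. If the state is unsafe, report infeasibility. Otherwise let $x$ be the result, put $b_1=\beta-d_x$, and discard the loops. If $b_1(V)$ is odd, choose a vertex $v^*$ with $b_1(v^*)<\beta(v^*)$, and report infeasibility if there is none.

By Theorem~\ref{thm:trim}, the state $(G,b_1)$ is safe and integral, and every vertex with $b_1(v)>0$ lies in one of its tight cuts.

\begin{lemma}\label{lem:one}
A report of infeasibility is correct. If there is no such report, every DECA solution has weight at least $\lceil b_1(V)/2\rceil$.
\end{lemma}

\paragraph{Phase 2: Blocks.}
Start from the state $(G,b_1)$, with $V$ partitioned into singleton \emph{blocks}. Repeat the following round until one block remains.
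\begin{enumerate}[nosep]
\item Pair up the blocks arbitrarily, leaving out at most one.
\item For each pair $A,B$, propose edges between $A$ and $B$ of total weight $\min\{b(A),b(B)\}$. Choose them greedily, so that each edge exhausts what is left of $b$ at one of its ends. This uses at most $|A|+|B|$ edges.
\item Trim the whole proposal and apply the result. Merge each pair of blocks.
\end{enumerate}
There are $\lceil\log n\rceil$ rounds. After $i$ rounds all weights are multiples of $2^{-i}$, so we scale them and $\tau$ by $2^i$ for the next call to trimming.

\begin{lemma}\label{lem:two}
After the last round, $b=0$.
\end{lemma}

So the edges applied in this phase form a safe splitting $y$ of $(G,b_1)$, with $d_y=b_1$ and at most $n\lceil\log n\rceil$ edges. Go back to $(G,b_1)$ and apply $\lfloor y\rfloor$ instead. If $b_1(V)$ is odd, also add $1$ to $b(v^*)$. The state is now safe and integral, and $b(V)$ is even and at most $2n\lceil\log n\rceil+1$.

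\paragraph{Phase 3: Random pairs.}
Think of $b(v)$ as a number of \emph{tokens} at $v$, and let $N=b(V)$. While $N>0$, perform the following round. Draw $k=\lceil N/8\rceil$ disjoint pairs of tokens uniformly at random. Propose a separate unit edge (possibly a loop) for each pair, trim to obtain $x$, and apply $\lfloor x\rfloor$. The state stays safe and integral, and $N$ stays even.

\begin{lemma}\label{lem:three}
In every round, each of the $k$ proposed edges $e$ has $x(e)=1$ with probability at least $1/27$.
\end{lemma}

The output $J$ consists of $\lfloor y\rfloor$ and the edges applied in Phase~3.

\subsection{Correctness of the Algorithm}

When $N$ reaches $0$, the state $(G+J,0)$ is safe, so every cut of $G+J$ has value at least $\tau$. The degrees of $J$ are $b_1$, with one extra unit at $v^*$ if $b_1(V)$ is odd. So $J$ respects the budgets and has weight $\lceil b_1(V)/2\rceil$. It is optimal by Lemma~\ref{lem:one}, and in particular it has no loops of positive weight. It remains to prove the three lemmas.

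\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $J'$ be any solution. Then $d_{J'}\le\beta$, and $(G,d_{J'})$ is safe because $d_{J'}(X)\ge\delta_{J'}(X)$ for all $X$. Hence $(G,\beta)$ is safe, and the loops of weight $(\beta(v)-d_{J'}(v))/2$ form a safe splitting of it. By Theorem~\ref{thm:trim}(i), $d_{J'}(V)\ge b_1(V)$. Since $d_{J'}(V)$ is twice the weight of $J'$, the lower bound follows. If $b_1(V)$ is odd, then $\beta(V)\ge d_{J'}(V)>b_1(V)$, so $v^*$ exists.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
For a block $A$, let $A^+=\{v\in A:b(v)>0\}$. We show by induction that $A^+$ is empty or contained in a tight cut. Phase~1 guarantees this for singletons. Recall that $b$ never increases during these rounds and that tight cuts stay tight.

Consider a pair $A,B$ just after the trimmed proposal is applied. If all edges between $A$ and $B$ were kept in full, then $A^+$ or $B^+$ is now empty, and the claim holds for $A\cup B$.

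Otherwise some edge $uv$ with $u\in A$ and $v\in B$ was lowered, so $b(u),b(v)>0$. By Theorem~\ref{thm:trim}(ii), some tight cut contains both $u$ and $v$. Let $Y$ be a maximal such cut, and let $X\supseteq A^+$ be a tight cut given by induction. Since $b(X\cap Y)\ge b(u)>0$, Lemma~\ref{lem:uncross}(b) shows that $X$ and $Y$ are nested. By maximality, $A^+\subseteq X\subseteq Y$. Likewise $B^+\subseteq Y$, which completes the induction.

At the end, $V$ is the only block. If $V^+$ were nonempty, a tight cut $X\supseteq V^+$ would have $b(X)>0=b(V\setminus X)$, contrary to Lemma~\ref{lem:uncross}(a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Condition on the other $k-1$ pairs, and call the tokens outside them \emph{free}. There are $M=N-2(k-1)>3N/4$ free tokens, and $e$ is a uniformly random pair of them.

Let $x'$ be a maximum safe splitting for the proposal without $e$, with $2x'$ integral. It exists by Theorem~\ref{thm:trim}. Applying $x'$ would give a safe state $(G',b')$ whose cut values $f_{x'}$ are integers. In this proof, ``dangerous'' refers to that state. Note that $b'(V)\le N$, and that $b'(v)$ is at least the number of free tokens at $v$.

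Suppose that $e$ is inside no dangerous cut. Then every cut containing $e$ has $f_{x'}\ge\tau+2$, so $x'$ together with a unit edge $e$ is safe. No safe splitting of the proposal puts more weight on the other edges than $x'$ does. Therefore \emph{every} maximum safe splitting has $x(e)=1$. So it suffices to show that $e$ is inside no dangerous cut with probability at least $1/27$.

We may assume that dangerous cuts exist. Let $t$ be the largest number of free tokens in a dangerous cut, and let $X$ be an inclusion-maximal dangerous cut with $t$ free tokens. Lemma~\ref{lem:uncross}(a) gives $t\le b'(X)\le(N+1)/2$, so $t\le N/2$ because $N$ is even. If $N=2$, no dangerous cut contains both tokens, and we are done. Otherwise $M\ge4$.

Draw the two tokens of $e$ in turn. The first lies at a vertex $u\notin X$ with probability $1-t/M\ge1/3$. Fix such a token. If no dangerous cut contains $u$, any second token will do. Otherwise, by Lemma~\ref{lem:uncross}(c), the union of the dangerous cuts containing $u$ is $Y\cup Z$ for two such cuts, possibly equal. Let $a$ be the number of free tokens outside $Y\cup Z$. We bound $a$ in two ways.
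\begin{itemize}
\item The cuts $Y$ and $Z$ have at most $t$ free tokens each, and they share one at $u$. So $a\ge M-2t+1$.
\item We have $Y\not\subseteq X$ because of $u$, and $X\not\subseteq Y$ by maximality. Lemma~\ref{lem:uncross}(b) gives $b'(X\cap Y)\le1$, and similarly $b'(X\cap Z)\le1$. So $a\ge t-2$.
\end{itemize}
Adding twice the second bound to the first gives $3a\ge M-3$. The second token therefore lies outside $Y\cup Z$ with probability at least $\frac{M-3}{3(M-1)}\ge\frac19$. Multiplying by $1/3$ proves the lemma.
\end{proof}

\subsection{Running Time and Consequences}

Phases~1 and~2 call trimming $1+\lceil\log n\rceil$ times. By Lemma~\ref{lem:three}, a round of Phase~3 lowers $N$ by at least $2k/27\ge N/108$ in expectation. Initially $N=O(n\log n)$, so by Markov's inequality $N=0$ whp after $O(\log n)$ rounds. We stop after that many rounds in any case. Every proposal has $O(n\log n)$ edges, and $O(n\log n)$ edges are added to $G$ in all. The work outside trimming takes $\tO(m)$ time. This proves Theorem~\ref{thm:reduce}, and with it Theorem~\ref{thm:main}.

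\begin{proof}[Proof of Theorem~\ref{thm:augment}]
A spanning path with edges of weight $\tau$ is a solution. So the budgets $\beta(v)=n\tau$ exclude no optimal solution, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $G$ be the graph without $s$, and let $\beta(v)$ be the weight of $vs$. The connectivity to be preserved is $\tau=\min_X(\delta_G(X)+\beta(X))$, where $X$ ranges over cuts of $G$. By Lemma~\ref{lem:extreme} with the empty proposal, some minimizer lies on one side of a global minimum cut of $G$. So we can find $\tau$ by contracting each side in turn into $s$ and applying Fact~\ref{fact:mincut}.

Any valid way to split off $s$ solves the DECA instance $(G,\tau,\beta)$, so if that instance is infeasible there is none. Otherwise, take a DECA solution (the empty one if $\tau=0$). An even number of units of $\beta$ remain unused. Pair them up greedily, deleting any loops. The result splits off $s$ completely and has connectivity at least $\tau$. By~\eqref{eq:fx}, its connectivity is at most $\tau$.
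\end{proof}

\end{document}
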